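\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{dfn}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{guess}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\K}{K\"{a}hler\ }
\newcommand{\KE}{K\"{a}hler-Einstein\ }

\begin{document}

\title[Almost Einstein manifolds immersed in $\CP^N$]{A sharp gap theorem for almost Einstein K\"ahler manifolds immersed in complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55; 32Q20; 32Q40; 53C24; 32W20}
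\keywords{\KE manifolds; \K immersions; toric manifolds; Ricci pinching; Calabi's diastasis function.}

\begin{abstract}
We prove that a compact $\T^n$-invariant \K submanifold of $\CP^N$ of dimension $n$ which is Einstein up to an error $\exp(-C_nN^{1/n})$ is a product of projective spaces. This threshold is optimal up to the constant $C_n$. The theorem extends the classification of the Einstein case, due to Manno and Salis for $n\le6$ and to Huang in general. Without any symmetry, we show that a submanifold whose Ricci curvature is positive and pinched to the same degree is a deformation of an Einstein submanifold of a projective space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the problem}
Since Calabi's work \cite{Cal} on holomorphic isometric immersions (\emph{\K immersions}), it has been asked which \KE metrics a complex submanifold of a projective space can inherit.

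\begin{dfn}
A \K metric is \emph{projectively induced} if it is the pullback of the Fubini-Study metric $g_{FS}$ by a holomorphic immersion into some $\CP^N$, $N<\infty$.
\end{dfn}

The Einstein constant of a compact projectively induced \KE manifold is positive \cite{Hu2}, and the expected answer is the following (see \cite[Chap.~4]{LZ}).

\begin{guess}\label{conj}
Every compact projectively induced \KE manifold is a flag manifold.
\end{guess}

This is known in codimension at most two \cite{Ch,Sm,Ts}, for surfaces \cite{LC} and for threefolds \cite{Lee}. For toric manifolds it predicts a product of projective spaces. That case was studied for $n\le4$ in \cite{ALZ}, proved for $n\le6$ by Manno and Salis \cite{MS} and for several infinite families by Di Scala and Sombra \cite{DSo}, and settled in all dimensions by Huang \cite{Hua}.

These results need the Einstein equation to hold exactly. On the other hand, by Tian's theorem \cite{Ti} and its refinements, the \KE metric of any Fano manifold is a limit of rescaled projectively induced metrics, with $N\to\infty$. So a non-homogeneous submanifold can be almost Einstein when $N$ is large, and the classification raises a quantitative question.

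\begin{problem}\label{prob}
In terms of $N$, how accurately must a submanifold of $\CP^N$ satisfy the Einstein equation for the classification to remain true?
\end{problem}

\subsection{Description of the main result}
We measure the accuracy as follows.

\begin{dfn}
For a compact \K manifold $(X,g)$, let $\lambda(g)$ be the average over $X$ of the eigenvalues of $\Ric(g)$. The \emph{Einstein defect} $\delta(g)$ is the least $\delta\ge0$ such that
$$-\delta g\le\Ric(g)-\lambda(g)\,g\le\delta g.$$
We call $(X,g)$ \emph{$\T^n$-invariant} if the torus $\T^n$, $n=\dim_\C X$, has an effective Hamiltonian action on it by holomorphic isometries.
\end{dfn}

Our main result and the proposition after it solve Problem \ref{prob} in the $\T^n$-invariant case.

\begin{theor}\label{main}
For every $n$ there is a constant $C_n$ with the following property. Let $(X,g)$ be a compact $\T^n$-invariant \K manifold with a \K immersion into $\CP^N$, and suppose that
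$$\delta(g)\le\exp\big(-C_nN^{1/n}\big).$$
Then $X$ is biholomorphic to $\CP^{n_1}\times\dots\times\CP^{n_s}$. The biholomorphism can be chosen so that
$$|g-g_0|_{g_0}\le C_nN^{1/n}\,\delta(g),\qquad g_0=m_1g_{FS}\oplus\dots\oplus m_sg_{FS},$$
where the $m_i$ are positive integers with $(n_i+1)/m_i=\lambda(g)$.
\end{theor}

Nothing is assumed about the sign of $\lambda(g)$, the first Chern class, or the degree of the immersion. The case $\delta(g)=0$ is the classification of \cite{MS,Hua} for compact manifolds, to which the local statements of those papers are reduced there.

\begin{prop}\label{sharp}
For every $n\ge2$ there are $c_n>0$ and a non-homogeneous toric Fano $n$-fold $X$ such that, for all large $N$, some embedding $X\to\CP^N$ induces a $\T^n$-invariant metric $g$ with $0<\lambda(g)\le1$ and $\delta(g)\le\lambda(g)\exp(-c_nN^{1/n})$.
\end{prop}

We deduce Theorem \ref{main} from a statement which needs no symmetry.

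\begin{theor}\label{general}
For every $n$ there is a constant $C_n$ with the following property. Let $(X,g)$ be a compact $n$-dimensional \K manifold with a \K immersion into $\CP^N$, and suppose that $\lambda=\lambda(g)>0$ and $\delta(g)\le\lambda\exp(-C_nN^{1/n})$.
\begin{enumerate}
\item[(i)] We have $\lambda^{-1}\le C_nN^{1/n}$, the \K class of $\lambda g$ is $2\pi c_1(X)$, and $X$ is a deformation of a compact projectively induced \KE manifold.
\item[(ii)] Suppose that $g$ is $\T^n$-invariant, or that Conjecture \ref{conj} holds in dimension $n$, as it does for $n\le3$. Then $X$ is a flag manifold, and it carries a metric $g_0$ with $\Ric(g_0)=\lambda g_0$ and $|g-g_0|_{g_0}\le C_n\delta(g)/\lambda$.
\end{enumerate}
\end{theor}

We do not prove Conjecture \ref{conj}. Theorem \ref{general} shows that in each dimension it is equivalent to its quantitative form, whose threshold cannot be improved by Proposition \ref{sharp}. The known cases of the conjecture are used only in Section \ref{final}, to identify a limit. We need two of them: a compact projectively induced \KE manifold is a product of projective spaces if it is toric \cite[Theorem B]{Hua}, and it is homogeneous if its dimension is at most three \cite{Cal,LC,Lee}.

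\subsection*{Notation and conventions}
Manifolds are connected. The \K form of $g_{FS}$ is $\ddb\log\sum|Z_a|^2$, twice that of \cite{MS}, so that $\Ric(g_{FS})=(N+1)g_{FS}$. We write $\rho$ for the Ricci form, $\bar X$ for the conjugate manifold, and $B_r$ for the ball of radius $r$ about $0$ in $\C^n$. The immersion and its local holomorphic lifts to $\C^{N+1}$ are denoted by $\iota$, and $L=\iota^*\mathcal O(1)$. Thus $\lambda(g)=c_1(X)\cdot L^{n-1}/L^n$. The exponent $\alpha\in(0,1)$ is fixed. Along a sequence of manifolds, $c$ and $C$ are positive constants independent of the index, which may change from line to line.

\section{Proof of Theorem \ref{main}}

\subsection{Strategy of the proof and description of the paper}
In Section \ref{reduction} we reduce both theorems to the study of a sequence of submanifolds whose defects decay faster than $\exp(-CN^{1/n})$ for every $C$. We work with the kernel $P(x,\bar x')=\langle\iota(x),\iota(x')\rangle$, whose normalized modulus encodes Calabi's diastasis. For an Einstein metric it satisfies on $X\times\bar X$ the Monge-Amp\`ere equation
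\begin{equation}\label{MA}
\Theta\,P^\lambda=1,\qquad\text{where}\quad\Theta=\det\Big(\lambda\frac{\de^2\log P}{\de z_a\de w_b}\Big),
\end{equation}
so that $P^\lambda$ is a holomorphic anticanonical section (compare \cite[Lemma 2.1]{Lee}).

In Section \ref{chart} we show that \eqref{MA} holds very accurately on one polydisc of fixed size, and that $1/\lambda\le CN^{1/n}$. In Section \ref{propagation} we spread this over $X\times\bar X$. Although $P^\lambda$ is multivalued, the logarithmic derivative of $\Theta P^\lambda$ is rational of degree $O(1/\lambda)$, so it stays small outside a set of small capacity. This mechanism is familiar from the theory of fast rational approximation \cite{Go}. We then cut off that set and solve a $\bar\de$-equation, in the manner of Donaldson and Sun \cite{DS}, to replace $P^\lambda$ by a holomorphic section.

In Section \ref{limit} this section provides charts of uniform size, and hence a smooth limit. In Section \ref{induced} we show that a multiple of the limit metric is projectively induced. Section \ref{final} completes the proofs, and Section \ref{optimal} proves Proposition \ref{sharp}.

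\subsection{Reduction to sequences with positive Ricci curvature}\label{reduction}

\begin{lem}\label{toric}
Let $(X,g)$ be compact, $\T^n$-invariant and \K immersed into $\CP^N$. If $\delta(g)\le N^{-2}$, then $\lambda(g)\ge cN^{-2n}$, where $c>0$ depends only on $n$.
\end{lem}

\begin{proof}
The bundle $L$ is ample and $c_1(X)$ is the class of the sum of the invariant divisors. Hence $\lambda(g)\ge1/L^n$, and it suffices to bound the volume.

We may assume that $\iota$ is full. By Calabi's rigidity theorem \cite{Cal} the torus acts through projective unitary maps. Choose a circle in $\T^n$ with isolated fixed points. The gradient flow of its Hamiltonian carries a dense set of points to one fixed point. In suitable unitary coordinates the flow lines are $t\mapsto[e^{\mu_0t}Z_0:\dots:e^{\mu_Nt}Z_N]$, with $\mu_a$ real. Divide this vector by its norm. Each nonzero coordinate then has constant argument, and its modulus is log-concave in $t$ and at most $1$, so its total variation is at most $2$. Hence the flow lines have length at most $CN$, and the diameter of $X$ is at most $CN$. As $\Ric(g)\ge-N^{-2}g$, Bishop's inequality gives $L^n\le CN^{2n}$.
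\end{proof}

Until the end of Section \ref{induced} we consider compact $n$-dimensional manifolds $(X_j,g_j)$, \K immersed into $\CP^{N_j}$, such that
\begin{equation}\label{seq}
\lambda_j=\lambda(g_j)>0,\qquad\eps_j=\frac{\delta(g_j)}{\lambda_j},\qquad\frac{\log(1/\eps_j)}{N_j^{1/n}}\longrightarrow\infty .
\end{equation}
We take $j$ large and usually omit it. Put $k=1/\lambda$, and let $\omega$ be the \K form of $\lambda g$. Then
\begin{equation}\label{pinch}
(1-\eps)\omega\le\rho\le(1+\eps)\omega .
\end{equation}
The Gauss equation gives $\Ric(g)\le(n+1)g$, so $k\ge1/(n+1)$.

\begin{dfn}
A sequence of numbers $a_j$ is \emph{negligible} if $e^{Ck_j}a_j\to0$ for every $C$. A sequence of functions or sections is negligible if its sup norms are.
\end{dfn}

Positive powers of a negligible sequence are negligible, and so are its products with $e^{Ck}$.

Give $W=X\times\bar X$ the product metric defined by $\omega$. By \eqref{pinch}, $X$ is Fano, its diameter and volume are bounded above, and its volume is bounded below because $c_1(X)^n\ge1$. Therefore the following standard estimates hold on $X$ and on $W$ with uniform constants.
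\begin{enumerate}
\item[(E1)] If $\Delta v\ge-A$, where $A\ge0$ is constant, then $\int(\sup v-v)\le CA$. This follows from the lower bound for the Green function \cite{BM}. In particular $\sup v\le\sup_\Omega v+CA$ for any set $\Omega$ of volume at least $c$.
\item[(E2)] The Poincar\'e inequality, the Cheng-Yau gradient estimate for harmonic functions, and volume comparison hold. If $u\ge0$ and $\Delta u\ge-Cu$, then $u(p)^2$ is at most a constant times the average of $u^2$ over any ball about $p$ of radius at most $1$. See \cite{Li}.
\item[(E3)] If a Hermitian line bundle has the \K form as its curvature, its holomorphic sections satisfy $\sup(\|s\|+\|\nabla s\|)\le C\|s\|_{L^2}$ \cite[Proposition 2.1]{DS}.
\end{enumerate}
By \cite{An,CC}, a subsequence of $(X,\omega)$ has a Gromov-Hausdorff limit, and the convergence is $C^{1,\alpha}$ on its regular set, which is nonempty and open. The complex structures are parallel, so they also converge there along a subsequence. The Newlander-Nirenberg theorem with estimates \cite{NW} then gives:
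\begin{enumerate}
\item[(E4)] Each $X$ has one holomorphic chart, with image $B_3$, in which the matrix $(\omega_{a\bar b})$ is uniformly positive and bounded in $C^\alpha$.
\end{enumerate}

\subsection{The Monge-Amp\`ere equation in one chart}\label{chart}
In the chart (E4), let $h$ be any real function on $B_2$ such that
\begin{equation}\label{h}
\rho-\omega=\ddb h,\qquad|h|\le C\eps .
\end{equation}
One exists by \eqref{pinch} and the local $\de\bar\de$-lemma with estimates. The function
\begin{equation}\label{phi}
\varphi=-\log\det(\omega_{a\bar b})-h
\end{equation}
is a potential for $\omega$. Interior estimates for the Euclidean Laplacian show that, on $\bar B_1$, $\varphi$ is bounded in $C^{2,\alpha}$ and $\|h\|_{C^\alpha}\le C\eps$. Since $k\varphi$ is a potential for $g$, we can choose the lift $\iota$ so that
\begin{equation}\label{lift}
P(z,\bar z)=e^{k\varphi(z)},\qquad\text{where}\quad P(z,w)=\langle\iota(z),\iota(\bar w)\rangle .
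\end{equation}
Define $\Theta$ as in \eqref{MA}.

\begin{lem}\label{local}
We have $k\le CN^{1/n}$, and $\eps$ is negligible. On a fixed polydisc $\Omega$ about $(0,0)$, the function $P$ has no zeros, $\lambda\log P$ is bounded, and $\Theta P^\lambda-1$ is negligible.
\end{lem}

\begin{proof}
Let $\ell$ be the first order Taylor polynomial of $\varphi$ at $0$. For $0<r\le1$ put
$$\varphi_r(z)=r^{-2}(\varphi-\ell)(rz),\qquad A=kr^2.$$
The functions $\varphi_r$ are bounded in $C^{2,\alpha}(\bar B_1)$ and uniformly strictly plurisubharmonic, and
$$\log\det(\varphi_r)_{a\bar b}+r^2\varphi_r+\ell(rz)=-h(rz).$$
The linearization of the left side is $\omega^{a\bar b}(rz)\de_a\de_{\bar b}+r^2$. With Dirichlet conditions it is uniformly invertible for $r\le r_0$, where $r_0>0$ is fixed and small. By the inverse function theorem there is a real function $u$ on $\bar B_1$ with
\begin{equation}\label{exact}
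\log\det u_{a\bar b}+r^2u+\ell(rz)=0,\qquad\|u-\varphi_r\|_{C^{2,\alpha}}\le C\eps .
\end{equation}
This equation is analytic and uniformly elliptic. By the interior analyticity estimates \cite{Mo}, $u$ is the restriction to $w=\bar z$ of a uniformly bounded holomorphic function $u(z,w)$ on a fixed polydisc about $(0,0)$.

Extend $\ell$ in the same way, and put $P_r(z,w)=P(rz,rw)e^{-k\ell(rz,rw)}$. This is the kernel of another lift of $z\mapsto\iota(rz)$, and $P_r(z,\bar z)=e^{A\varphi_r(z)}$. So $|P_r|\le e^{CA}$ by the Cauchy-Schwarz inequality. The holomorphic function $P_re^{-Au}-1$ is therefore bounded by $Ce^{CA}$, and by $C\eps e^{CA}$ on the maximal totally real subspace $w=\bar z$. The two-constants theorem gives a fixed $\gamma>0$ such that
\begin{equation}\label{two}
|P_re^{-Au}-1|\le C\eps^\gamma e^{CA}
\end{equation}
on a smaller fixed polydisc.

Choose $r$ so that $A=\min\{r_0^2k,\ c\log(1/\eps)\}$, with $c$ so small that the right side of \eqref{two} tends to $0$. The diastasis of $u$ is at least $c|z-z'|^2$ on a small fixed ball. On that ball,
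$$\frac{|P_r(z,\bar z')|^2}{P_r(z,\bar z)P_r(z',\bar z')}\le2e^{-cA|z-z'|^2}.$$
The average of the right side over $z$ and $z'$ is at most $CA^{-n}$. The average of the left side is $\operatorname{tr}H^2$, where $H$ is the average of the orthogonal projections onto the lines $\C\,\iota(rz)$. Since $\operatorname{tr}H=1$, we have $\operatorname{tr}H^2\ge1/(N+1)$, which is Welch's bound \cite{We}. Thus $A\le CN^{1/n}$.

By \eqref{seq} the minimum defining $A$ must be $r_0^2k$. So $r=r_0$, $k\le CN^{1/n}$, and $\eps$ is negligible. Now \eqref{two} says that $\lambda\log P(r_0z,r_0w)$ differs from $r_0^2u(z,w)+\ell(r_0z,r_0w)$ by a negligible holomorphic function. The equation in \eqref{exact} persists on the polydisc by analytic continuation, and the Cauchy estimates give the last assertion.
\end{proof}

We shall shrink $\Omega$ finitely many times without further mention.

\begin{lem}\label{class}
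We have $c_1(X)=\lambda c_1(L)$ in $H^2(X,\mathbb R)$.
\end{lem}

\begin{proof}
The class $\beta=c_1(X)-\lambda c_1(L)$ satisfies $\beta\cdot L^{n-1}=0$, so we may assume $n\ge2$. It is represented by $(\rho-\omega)/2\pi$. Hence the integer
$$(L^n)(c_1(X)^2\cdot L^{n-2})-(c_1(X)\cdot L^{n-1})^2=(L^n)(\beta^2\cdot L^{n-2})$$
has absolute value at most $C\eps^2k^{2n-2}$. This tends to $0$, so the integer vanishes, and $\beta=0$ by the Hodge index theorem.
\end{proof}

\subsection{Propagation of the equation to $X\times\bar X$}\label{propagation}
By Lemma \ref{class} there is a global function $h$ on $X$, of mean zero, with $\rho-\omega=\ddb h$. By (E1), applied to $\pm h$, it satisfies \eqref{h}. From now on we use this $h$, also in Lemma \ref{local}, and in every chart we define $\varphi$ and the lift by \eqref{phi} and \eqref{lift}.

The weights $e^{-\varphi}$ define a metric on $K_X^{-1}$ with curvature $\omega$, which differs from the Riemannian one by a factor $e^{O(\eps)}$. We use it on the powers of $K_W$, and we use the Fubini-Study metric on $\mathcal L=L\boxtimes\bar L$. Pointwise norms are written $\|\cdot\|$.

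The kernel $P$ is a holomorphic section of $\mathcal L$. Its norm at $(x,\bar x')$ is the cosine of the angle between the lines $\iota(x)$ and $\iota(x')$. Next, $\Theta$ is a meromorphic section of $K_W$, and
\begin{equation}\label{J}
J:=\Theta P^{n+1}=\lambda^n\mathcal J(P),\qquad\text{where}\quad\mathcal J(F)=\det\begin{pmatrix}F&F_{w_b}\\F_{z_a}&F_{z_aw_b}\end{pmatrix},
\end{equation}
is a holomorphic section of $K_W\otimes\mathcal L^{n+1}$. Let $\hat T_x\subset\C^{N+1}$ be the span of $\iota$ and its first derivatives at $x$. The determinant $\mathcal J(P)$ is the inner product of the Pl\"ucker vectors of $\hat T_x$ and $\hat T_{x'}$. So, if $\theta_0,\dots,\theta_n$ are the principal angles between these spaces,
\begin{equation}\label{gauss}
\|J\|(x,\bar x')=e^{O(\eps)}\prod_{a=0}^n\cos\theta_a .
\end{equation}

Define two functions on $W$ by
$$\psi=\log\big(\|\Theta\|\,\|P\|^\lambda\big),\qquad v=\lambda\log\big(\|P\|\,\|J\|\big).$$
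In our local frames $\psi=\log|\Theta P^\lambda|$. By Lemma \ref{local}, $\psi$ and $d\psi$ are negligible on $\Omega$, and $v\ge-C$ there. Moreover $v\le C$ on $W$, and $\ddb v$ is bounded below by $-C$ times the \K form. So (E1) gives $\int_W|v|\le C$.

\begin{lem}\label{small}
There is a negligible sequence $\kappa$ such that $|d\psi|\le\kappa\,e^{-kv}$ wherever $PJ\ne0$.
\end{lem}

\begin{proof}
In local frames,
$$S:=2PJ\,\de\psi=P\,dJ+(\lambda-n-1)J\,dP.$$
Hence $S$ is a global holomorphic section of $T^*W\otimes K_W\otimes\mathcal L^{n+2}$. By \eqref{pinch}, the contraction of the curvature of this bundle with the \K form is bounded by $Ck$. So $\Delta\log\|S\|\ge-Ck$, unless $S=0$, and (E1) gives $\sup_W\|S\|\le e^{Ck}\sup_\Omega\|S\|$. The right side is negligible.
\end{proof}

\begin{prop}\label{section}
There are holomorphic sections $Q=Q_j$ of $K_W^{-1}$ such that
\begin{enumerate}
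\item[(a)] $\|Q\|+\|\nabla Q\|\le C$, and $\|Q\|-\|P\|^\lambda\to0$ in $L^2(W)$;
\item[(b)] $Q-P^\lambda\to0$ uniformly on $\Omega$;
\item[(c)] the section $\mathcal J(Q)-Q^n$ of $K_W^{-n}$ tends to $0$ uniformly on $W$;
\item[(d)] $\|Q\|\ge c$ at all points within distance $c$ of the diagonal $D=\{(x,\bar x):x\in X\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $b=b_j\to\infty$ so slowly that $\kappa e^{2kb}\to0$. Put
$$\chi=\min\{1,\max\{0,2+v/b\}\},\qquad\eta=\chi\cdot\max\{0,1-|\psi|\}.$$
On the support of $\chi$ the functions $v$ and $\psi$ are smooth, and $d\psi\to0$ uniformly by Lemma \ref{small}. Also
$$\int|\nabla\chi|^2=\frac1b\int\langle\nabla\chi,\nabla v\rangle=-\frac1b\int\chi\,\Delta v\le\frac Cb .$$
Thus $\nabla\eta\to0$ in $L^2$. As $\eta\to1$ uniformly on $\Omega$, the Poincar\'e inequality gives $\eta\to1$ in $L^2(W)$.

On the support of $\eta$ we have $\|\Theta^{-1}\|=e^{-\psi}\|P\|^\lambda\le e$. So $\eta\Theta^{-1}$ is a Lipschitz section of $K_W^{-1}$ with $\bar\de(\eta\Theta^{-1})\to0$ in $L^2$. The curvature of $K_W^{-1}$ is the \K form and the Ricci curvature is positive. Hence H\"ormander's estimate gives a holomorphic section $Q$ with $Q-\eta\Theta^{-1}\to0$ in $L^2$.

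Where $\eta>0$ we have $|\psi|\le1-\eta$. Therefore
$$\big|\,\|\eta\Theta^{-1}\|-\|P\|^\lambda\big|\le C(1-\eta)$$
on $W$, and (a) follows with (E3). On $\Omega$ the holomorphic function $Q-\Theta^{-1}$ tends to $0$ in $L^2$, so Lemma \ref{local} gives (b).

Since $\mathcal J(P^\lambda)=\Theta P^{(n+1)\lambda}$, (b) and Lemma \ref{local} show that $\mathcal J(Q)-Q^n\to0$ on $\Omega$. Applying (E1) to the logarithm of its norm gives (c).

Finally, $u=\|P\|^\lambda$ satisfies $\Delta u\ge-Cu$ and equals $1$ on $D$. By (E2), the average of $u^2$ over a ball of radius $r\le1$ centred on $D$ is at least $4c_0^2$, where $c_0>0$ does not depend on $r$. For fixed $r$ and large $j$, (a) then shows that every such ball contains a point with $\|Q\|\ge c_0$. If $r$ was chosen small enough, the gradient bound gives $\|Q\|\ge c_0/2$ on the whole ball.
\end{proof}

\subsection{The limit is smooth}\label{limit}

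\begin{prop}\label{smooth}
A subsequence of $(X_j,\omega_j)$ converges to a compact \KE manifold $(X_\infty,\omega_\infty)$ with Einstein constant $1$. More precisely, after identifying $X_j$ with $X_\infty$ by diffeomorphisms, the complex structures converge in $C^\infty$ and the metrics in $C^{1,\alpha}$. The $Q_j$ converge to a holomorphic anticanonical section $Q_\infty$ on $X_\infty\times\bar X_\infty$, and
\begin{equation}\label{Qinf}
Q_\infty(z,\bar z)=\frac1{\det(\omega_\infty)_{a\bar b}},\qquad\|Q_\infty\|\le1,\qquad\mathcal J(Q_\infty)=Q_\infty^n .
\end{equation}
\end{prop}

\begin{proof}
Let $x_0\in X$ be arbitrary and let $e_1,\dots,e_n$ be a unitary frame of $\bar X$ at $\bar x_0$. The functions
$$q_a(x)=\frac{\nabla_{e_a}Q(x,\bar x_0)}{Q(x,\bar x_0)},\qquad a=1,\dots,n,$$
play the role of Bochner's coordinates. By (a) and (d) they are holomorphic and bounded on a metric ball of fixed radius about $x_0$. By the gradient estimate, $|dq|\le C$ on the ball of half that radius. On it, (a), (c) and (d) give, in unitary frames,
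$$|\det dq|=e^{O(\eps)}\frac{\|\mathcal J(Q)\|}{\|Q\|^{n+1}}\ge c .$$
So $dq$ has uniformly bounded inverse. By lifting the rays from $q(x_0)$, we obtain a holomorphic inverse of $q$ on a Euclidean ball of fixed radius. Thus every point of $X$ is the centre of a holomorphic chart of fixed size in which $\omega$ is uniformly equivalent to the Euclidean metric.

In such a chart $\varphi$, $h$ and their complex Hessians are bounded. So both functions are bounded in $C^{1,\alpha'}$ on smaller balls, for every $\alpha'<1$. Apply the interior estimate of \cite{Wa} to $\det\varphi_{a\bar b}=e^{-\varphi-h}$: a solution with bounded Laplacian and positive H\"older right side has H\"older second derivatives. The Schauder estimates then bound $\varphi$ in $C^{3,\alpha'}$.

A bounded number of these charts covers $X$, and the transition maps are bounded and holomorphic. The usual Cheeger-Gromov construction now gives the convergent subsequence. The limit potentials solve $\det\varphi_{a\bar b}=e^{-\varphi}$, so $\omega_\infty$ is \KE and real analytic.

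By Montel's theorem we may assume that $Q_j$ converges in these charts. The first identity in \eqref{Qinf} holds on an open set by (b) and \eqref{lift}, and hence everywhere by analyticity. The other two assertions follow from (a) and (c).
\end{proof}

\subsection{The limit is projectively induced}\label{induced}
We use the following theorem of Catlin and D'Angelo \cite{CD}. Let $E$ be a holomorphic line bundle on a compact complex manifold. Let $R$ be a holomorphic section of $E\boxtimes\bar E$ which is positive on the diagonal, and suppose that $\ddb\log R(z,\bar z)>0$ and
$$|R(x,\bar x')|^2<R(x,\bar x)R(x',\bar x')\qquad\text{for }x\ne x'.$$
Then, for large $m$, $R^m=\sum f_a\boxtimes\bar f_a$ for finitely many holomorphic sections $f_a$ of $E^m$.

So we must make the inequality in \eqref{Qinf} strict away from $D$. We first improve the convergence on the connected open set $U=\{Q_\infty\ne0\}$.

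\begin{lem}\label{nozeros}
On each compact subset of $U$, the kernel $P$ has no zeros for large $j$, $\|P\|^\lambda\to\|Q_\infty\|$ uniformly, and $\psi$ is negligible.
\end{lem}

\begin{proof}
Work in the converging charts, on a ball $B(p,4r)$ whose closure lies in $U$. The functions $\lambda\log|P|$ are plurisubharmonic and bounded above. By Proposition \ref{section}(a) they converge in measure, hence in $L^1_{\rm loc}$, to the pluriharmonic function $\log|Q_\infty|$.

Suppose that, along a subsequence, $P$ vanishes at points $p_j\to p$. For a complex line through $p_j$, let $\nu$ be the number of zeros of $P$ on it within distance $2r$ of $p_j$. By the Poincar\'e-Lelong and Crofton formulas, the average of $\lambda\nu$ over these lines tends to $0$. Next, $v$ is bounded above, bounded in $L^1$, and plurisubharmonic after adding a fixed multiple of the squared norm. So its mean over the sphere of radius $r$ about $p_j$ is bounded below. We can therefore choose the lines so that $\lambda\nu\to0$ and the mean of $v$ over the circle of radius $r$ is at least $-C$.

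On such a line, with coordinate $\zeta$ centred at $p_j$, there is $t\in(r,2r)$ such that $v\ge-C$ on the whole circle $|\zeta|=t$. Indeed, by the Riesz decomposition, $v$ differs on $|\zeta|\le2r$ by a bounded function from the logarithmic potential of a positive measure of bounded mass. It then suffices to use $\log|\zeta-\zeta'|\ge\log\big|t-|\zeta'|\big|$ and to average over $t$.

By Lemma \ref{small}, $d\psi$ is negligible on this circle. Let $\nu_P$ and $\nu_J$ count the zeros of $P$ and $J$ inside it. The number
$$\frac1{2\pi i}\oint2\,\de\psi=\nu_J-(n+1)\nu_P+\lambda\nu_P$$
is then negligible. Since $\lambda\nu_P\to0$, the integer $\nu_J-(n+1)\nu_P$ vanishes, and so $\lambda\nu_P$ is negligible. This is impossible, because $\nu_P\ge1$ and $\lambda e^k\ge1$.

Thus $P$ has no zeros on a given compact subset of $U$ for large $j$. The functions $\lambda\log|P|$ are then pluriharmonic, so they converge locally uniformly with all their derivatives. In particular $\Theta\to1/Q_\infty$ by \eqref{Qinf}, and $v$ is bounded on compact subsets of $U$. By Lemma \ref{small}, $d\psi$ is negligible on them. Since $U$ is connected and $\psi$ is negligible on $\Omega$, the lemma follows.
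\end{proof}

The proof of the next proposition uses an approximate form of the fact, exploited by Hulin \cite{Hu1}, that a point of an Einstein submanifold determines the tangent space there.

\begin{prop}\label{strict}
We have $\|Q_\infty\|<1$ outside $D$. Hence $m\omega_\infty$ is projectively induced for all large integers $m$.
\end{prop}

\begin{proof}
We begin with a remark on maxima. At a local maximum of $\log\|P\|^{2\lambda}$, or of $\log\|Q_\infty\|^2$, take coordinates which are unitary at that point. The quadratic term of the function is
\begin{equation}\label{hess}
\operatorname{Re}\big(z^TA_1z+2z^TMw+w^TA_2w\big)-|z|^2-|w|^2,
\end{equation}
where $M$ is the mixed Hessian of $\lambda\log P$, or of $\log Q_\infty$. This form is nonpositive, so the complex symmetric matrix with blocks $A_1,M,M^T,A_2$ has operator norm at most $1$. Hence $|\det M|\le1$, and equality forces $M$ to be unitary and $A_1=A_2=0$.

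Suppose that $\Sigma=\{\|Q_\infty\|=1\}\setminus D$ is nonempty. It is compact, since the diastasis of $\omega_\infty$ is positive at pairs of distinct nearby points. Let $\mathcal N\subset U\setminus D$ be a compact neighbourhood of $\Sigma$, and put $\tau=1-\|P\|^2$. By Lemma \ref{nozeros} and $k\ge1/(n+1)$, there is a fixed $\tau_0>0$ with $\tau\ge\tau_0$ on $\de\mathcal N$.

\emph{Step 1: $\min_{\mathcal N}\tau$ is negligible.} By uniform convergence, the maximum of $\|P\|$ on $\mathcal N$ is attained at an interior point. There
$$1\ge|\det M|=e^{\psi+O(\eps)}\|P\|^{-\lambda}.$$
As $\psi$ and $\eps$ are negligible, so is $\log\|P\|$ at that point.

\emph{Step 2: $\Sigma$ projects onto $X_\infty$.} Let $\tilde\tau$ be equal to $\min\{\tau,\tau_0\}$ on $\mathcal N$ and to $\tau_0$ elsewhere. The function $F(x)=\min_{x'}\tilde\tau(x,\bar x')$ is Lipschitz on $X$.

Suppose that $F(x)<\tau_0$, and let $x'$ attain the minimum. Then $(x,\bar x')$ is interior to $\mathcal N$. Represent $\iota(x)$ and $\iota(x')$ by unit vectors $a$ and $a'$ such that
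$$a=\sqrt{1-\tau}\,a'+a'',\qquad a''\perp a',\qquad|a''|^2=\tau .$$
Since $x'$ is a critical point, $a''\perp\hat T_{x'}$. Hence the derivative of $\tau$ in the direction of a unit vector $\xi\in\hat T_x\cap a^\perp$ satisfies
$$|d\tau(\xi)|=2\,|\operatorname{Re}\langle\xi,a''\rangle|\le2\sqrt\tau\,\max_b\sin\theta_b .$$
By \eqref{gauss}, $\prod\cos\theta_b=e^{\psi+O(\eps)}\|P\|^{n+1-\lambda}$. So there is a positive negligible sequence $\kappa'$ such that, on $\mathcal N$,
$$\max_b\sin^2\theta_b\le1-\prod_b\cos^2\theta_b\le(n+1)\tau+\kappa'.$$
It follows that $|dF|_g\le C(F+\kappa')$ almost everywhere. The diameter of $(X,g)$ is at most $C\sqrt k$, so
$$\max F+\kappa'\le e^{C\sqrt k}(\min F+\kappa').$$
By Step 1, $F$ is negligible. Passing to the limit, for every $x\in X_\infty$ we find $x'$ with $(x,\bar x')\in\Sigma$.

\emph{Step 3: the contradiction.} At a point of $\Sigma$, \eqref{Qinf} gives $|\det M|=1$. So $M$ is unitary and $A_1=A_2=0$. In particular the Hessian in the second variable is nondegenerate. Near this point, $\Sigma$ is therefore contained in a connected real analytic graph $x'=\sigma(x)$, formed by the critical points in the second variable.

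Finitely many such graphs cover $\Sigma$. On each of them the equation $\|Q_\infty\|^2=1$ holds either identically or on a set of measure zero. By Step 2, one of the graphs lies in $\Sigma$. Its tangent spaces are the null spaces $\bar w=M^Tz$ of the forms \eqref{hess}, so $\sigma$ is a local holomorphic isometry.

The manifold $X_\infty$ is Fano, hence simply connected, and its metric is complete and analytic. So $\sigma$ extends to a global holomorphic isometry. By analyticity its graph lies in $D\sqcup\Sigma$, and by connectedness it lies in $\Sigma$. Thus $\sigma$ has no fixed point. This contradicts the holomorphic Lefschetz formula, because $H^i(X_\infty,\mathcal O)=0$ for $i>0$.
\end{proof}

\subsection{Final steps of the proofs of Theorems \ref{main} and \ref{general}}\label{final}

\begin{proof}[Proof of Theorem \ref{general}]
If the theorem is false, for each $j$ there is a counterexample $(X_j,g_j)$ with $C_n=j$. This sequence satisfies \eqref{seq}. It suffices to prove the conclusions, with a fixed constant, along a subsequence.

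The first two assertions of (i) are contained in Lemmas \ref{local} and \ref{class}. By Propositions \ref{smooth} and \ref{strict}, the complex structures of $X_j$ converge smoothly to that of a projectively induced \KE manifold $X_\infty$. By Kuranishi's theorem \cite{Ku}, for large $j$ the manifold $X_j$ is a fibre of the versal deformation of $X_\infty$. This proves (i).

If the $g_j$ are $\T^n$-invariant, take $L^2$-orthonormal bases of the corresponding spaces of Killing fields. These fields are real holomorphic, so a subsequence converges to $n$ linearly independent commuting holomorphic Killing fields on $X_\infty$. The closure of the group they generate is a torus of dimension at least $n$. It acts effectively, and in a Hamiltonian way because $X_\infty$ is simply connected. So $X_\infty$ is toric, and it is a product of projective spaces by \cite[Theorem B]{Hua}.

Thus $X_\infty$ is a flag manifold under either hypothesis of (ii). By Bott's theorem $H^1(X_\infty,TX_\infty)=0$, so its versal deformation is trivial. After changing the identifications by diffeomorphisms tending to the identity, we may assume that $X_j=X_\infty$ as complex manifolds.

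Now $\omega_j=\omega_\infty+\ddb u_j$, where $u_j=\varphi_j-\varphi_\infty$ tends to $0$ in $C^{2,\alpha}$ and
$$\log\frac{(\omega_\infty+\ddb u_j)^n}{\omega_\infty^n}+u_j=-h_j,\qquad\|h_j\|_{C^\alpha}\le C\eps_j .$$
Let $\mathcal D$ be the linearization of the left side at $0$. By Matsushima's theorem, $\ker\mathcal D$ is the tangent space to the orbit of $\varphi_\infty$ under $\operatorname{Aut}(X_\infty)$ (see \cite{BM}). Composing with automorphisms which tend to the identity, we may therefore assume that $u_j$ is orthogonal to $\ker\mathcal D$. Then
$$\|u_j\|_{C^{2,\alpha}}\le C\|\mathcal Du_j\|_{C^\alpha}\le C\big(\eps_j+\|u_j\|_{C^{2,\alpha}}^2\big),$$
so $\|u_j\|_{C^{2,\alpha}}\le C\eps_j$. This proves (ii), with $g_0$ the metric of $\omega_\infty/\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $C_n$ is large enough, Lemma \ref{toric} applies. It gives $\lambda(g)>0$ and $\delta(g)/\lambda(g)\le CN^{2n}\exp(-C_nN^{1/n})$. Since $\log N\le nN^{1/n}$, the hypothesis of Theorem \ref{general} holds for $C_n$ large.

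So $X$ is a toric flag manifold, that is, a product of projective spaces. By \cite{BM}, the metric $g_0$ of Theorem \ref{general} is, up to an automorphism, $\bigoplus m_ig_{FS}$ with $m_i=(n_i+1)/\lambda$. The $m_i$ are integers because the \K class of $g_0$ is $2\pi c_1(L)$. The estimate for $g-g_0$ follows from (ii) and the bound on $\lambda^{-1}$ in (i).
\end{proof}

\subsection{Optimality of the threshold}\label{optimal}
Exponentially accurate approximation of analytic \K metrics belongs to the theory of analytic Bergman kernels \cite{De,RSV}. We give a direct argument for what we need.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $X$ be the product of $\CP^{n-2}$ with the blow-up of $\CP^2$ at its three coordinate points. It is not homogeneous, and it has a $\T^n$-invariant \KE metric $\omega$ with Einstein constant $1$ \cite{WZ}.

The function $1/\det(\omega_{a\bar b})$ extends to a holomorphic section $R$ of $K_W^{-1}$ near the diagonal of $W=X\times\bar X$, and $\|R\|(x,\bar x')\le e^{-c\operatorname{dist}(x,x')^2}$. Let $\chi$ be a symmetric invariant cut-off function, supported in this neighbourhood and equal to $1$ near the diagonal. Let $R_m$ be the orthogonal projection of $\chi R^m$ onto $H^0(W,K_W^{-m})$. It is a $\T^n$-invariant Hermitian kernel. Since $\bar\de(\chi R^m)=O(e^{-cm})$, H\"ormander's estimate gives $R_m-\chi R^m=O(e^{-cm})$ in $L^2$. Near the diagonal this difference is holomorphic. Hence, with a smaller $c$, the function $\log\|R_m\|(x,\bar x)$ is $O(e^{-cm})$ in $C^4(X)$.

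By \cite{BBS} and the off-diagonal decay, the Bergman kernel of $K_X^{-m}$ is
$$(m/2\pi)^n\big(1+O(1/m)\big)\chi R^m+O(m^{-\infty}).$$
By Schur's test, the operator on $H^0(X,K_X^{-m})$ with kernel $(m/2\pi)^nR_m$ is $\mathrm{Id}+O(1/m)$. So it is positive definite for large $m$, and $R_m=\sum f_a\boxtimes\bar f_a$ for a basis $(f_a)$ of $H^0(X,K_X^{-m})$.

This basis defines an embedding. The induced metric $g$ is $\T^n$-invariant, and its \K form is $m\omega+\ddb\log\|R_m\|(x,\bar x)$. Thus $\lambda(g)=1/m$ and $\delta(g)\le\lambda(g)e^{-cm}$. Given a large $N$, take the largest $m$ with $\dim H^0(X,K_X^{-m})\le N+1$, and compose with a linear inclusion into $\CP^N$. Then $m\ge cN^{1/n}$, which proves the proposition.
\end{proof}

\end{document}
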